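\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,url}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\X}{\mathop{\bigcirc}\nolimits}
\newcommand{\F}{\mathop{\Diamond}\nolimits}
\newcommand{\G}{\mathop{\Box}\nolimits}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\cc}[1]{\textup{\textsf{#1}}}
\newcommand{\Sig}[1]{\mathsf{\Sigma}^p_{#1}}
\newcommand{\PR}[2]{\cc{PR}[#1,\cc{#2}]}
\newcommand{\ap}[1]{\mathit{#1}}
\newcommand{\fm}[1]{\mathrm{#1}}
\newcommand{\init}{\mathit{init}}

\begin{document}

\title{Program Repair for Hyperproperties:\\ The Complexity of Every Quantifier Prefix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Complexity of Repair for Every Quantifier Prefix}
\institute{}
\maketitle

\begin{abstract}
To repair a Kripke structure is to delete transitions so that a given HyperLTL sentence holds. Bonakdarpour and Finkbeiner analyzed this problem for several fragments of the logic and left the $\exists^*\forall^*$ fragment open on acyclic and on general structures. We prove that it is \cc{NP}-complete on the former and \cc{PSPACE}-complete on the latter. More generally, we determine the exact complexity, in the size of the structure, for every individual quantifier prefix on trees, acyclic structures, and general structures. We obtain the corresponding classification for controller synthesis and, on acyclic and general structures, for repair with the formula as part of the input.
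\end{abstract}

\section{Introduction}

An \emph{information-flow policy} limits what an observer may learn about the secrets of a system. Such a policy compares executions with one another and is therefore a \emph{hyperproperty}~\cite{cs10}. The temporal logic HyperLTL~\cite{cfkmrs14} expresses these comparisons by quantifying over traces. For instance,
\[
\forall\pi.\forall\pi'.\ \G(i_\pi\Leftrightarrow i_{\pi'})\Rightarrow\G(o_\pi\Leftrightarrow o_{\pi'})
\]
says that the public input $i$ determines the public output $o$.

Bonakdarpour and Finkbeiner~\cite{bf19} introduced the \emph{repair problem} for HyperLTL: can transitions be removed from a given Kripke structure, without creating a deadlock, so that a given sentence becomes true? A universal policy like the one above can be met by discarding all executions but one. A useful specification must therefore also demand that certain executions survive, which leads to sentences of the form $\exists^*\forall^*$. For this fragment, the analysis in~\cite{bf19} gives upper bounds of $\Sig2$ on acyclic structures and \cc{PSPACE} on general structures, and poses the lower bounds as an open question. Moreover, most of its completeness results concern fragments with arbitrarily long quantifier blocks, so they do not determine the complexity of a particular prefix.

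In this paper, we answer the open question and classify all prefixes. Table~\ref{tab:main} gives the result. We write prefixes as words over $\{\E,\A\}$. The number of quantifier alternations is $k$, and $b$ is the number of quantifier blocks that remain after the leading existential quantifiers are removed.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|c|l||c|c|c|}
\hline
$b$ & \textbf{Prefix} & \textbf{Tree} & \textbf{Acyclic} & \textbf{General}\\
\hline\hline
0 & $\E^+$ & \cc{L} & \cc{NL} & \cc{NL}\\
\hline
 & $\A^+$ & \cc{L} & \cc{NL} & \cc{NP}\\
1 & $\E\A^+$ & \cc{L} & \cc{NL} & \cc{PSPACE}$^\star$\\
 & $\E\E^+\A^+$ & \cc{L} & \cc{NP}$^\star$ & \cc{PSPACE}$^\star$\\
\hline
 & $\A\E$ & \cc{NL}$^\star$ & $\Sig2$ & \cc{PSPACE}\\
 & $\A\E\E^+$ & \cc{P} & $\Sig2$ & \cc{PSPACE}\\
2 & $\A\A^+\E^+$ & \cc{NP} & $\Sig2$ & \cc{PSPACE}\\
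 & $\E^+\A\E$ & \cc{NL}$^\star$ & $\Sig2$ & \cc{EXPSPACE}\\
 & $\E^+\A\E\E^+$ & \cc{P}$^\star$ & $\Sig2$ & \cc{EXPSPACE}\\
 & $\E^+\A\A^+\E^+$ & \cc{NP} & $\Sig2$ & \cc{EXPSPACE}\\
\hline
$\geq3$ & all & \cc{NP} & $\Sig{b}$ & $(k{-}1)$-\cc{EXPSPACE}\\
\hline
\end{tabular}
\vspace{2mm}
\caption{Repair in the size of the Kripke structure. Every prefix belongs to exactly one row, and each entry is a completeness result for \emph{each} prefix in its row. A star marks a lower bound left open in~\cite{bf19} or an upper bound below the one given there. The other entries agree with the result of~\cite{bf19} for the enclosing fragment.}
\label{tab:main}
\end{table}

\begin{itemize}
\item \textbf{Trees.} Four complexity classes occur. The prefixes $\E^*\A\E$ are \cc{NL}-complete. A second trailing existential quantifier gives \cc{P}-completeness, however many existential quantifiers come first. The minimal \cc{NP}-hard prefixes are $\A\A\E$ and $\A\E\A$.

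\item \textbf{Acyclic graphs.} The $\E^*\A^*$ fragment is \cc{NP}-complete, so the earlier bound $\Sig2$ is not tight unless the polynomial hierarchy collapses. Hardness starts at $\E\E\A$. It depends on paths that reach the same state at different times: on layered graphs the fragment is in \cc{NL}. For $b\ge2$, one quantifier per block suffices for $\Sig{b}$-hardness.

\item \textbf{General graphs.} The prefix $\E\A$ is already \cc{PSPACE}-complete. Every prefix with $k\geq1$ alternations is $(k{-}1)$-\cc{EXPSPACE}-complete, even on structures with a bounded number of branching states.
\end{itemize}

We also classify all prefixes for controller synthesis, which closes the $\E^*\A$ entry for acyclic plants in~\cite{bf20}, and we treat repair with the formula as part of the input. In the latter setting the classification is exact except for the two lowest classes on trees, which contain LTL path checking.

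\paragraph{Organization.} Section~\ref{sec:prelim} fixes notation, Section~\ref{sec:example} gives an example, and Section~\ref{sec:problem} states the problem and the main theorem. Sections~\ref{sec:tree}, \ref{sec:acyclic}, and~\ref{sec:general} prove it for the three frame types. Section~\ref{sec:ext} contains the two extensions. Related work and open questions follow in Sections~\ref{sec:related} and~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Kripke Structures}

A \emph{Kripke structure} $\K=\langle S,s_\init,\delta,L\rangle$ has a finite set $S$ of states, an initial state $s_\init$, a transition relation $\delta$ in which every state has a successor, and a labeling $L\colon S\to2^{\mathsf{AP}}$ by atomic propositions. A \emph{path} is an infinite sequence of states that starts in $s_\init$ and follows $\delta$. Its \emph{trace} is its sequence of labels. Positions are counted from $0$.

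A state is \emph{terminal} if its only transition is a self-loop. The structure is \emph{acyclic} if these self-loops are its only cycles. A path is then determined by its first $|S|$ states. An acyclic structure is a \emph{tree} if, self-loops aside, $s_\init$ has no predecessor and every other state has exactly one. The paths of a tree are its \emph{branches}. An acyclic structure is \emph{layered} if its states can be given levels so that $s_\init$ has level $0$ and every transition other than a self-loop raises the level by one.

\subsection{The Temporal Logic HyperLTL}

A HyperLTL sentence has the form $Q_1\pi_1\dots Q_m\pi_m.\,\psi$ with $Q_i\in\{\exists,\forall\}$. The \emph{body} $\psi$ is an LTL formula over atoms $a_{\pi_i}$, built with Boolean connectives and the operators $\X$ (next), $\U$ (until), $\F$ (eventually), and $\G$ (always). The quantifiers range over the traces of $\K$. The body is evaluated on the chosen traces in lockstep, and $a_{\pi_i}$ holds at a position if $a$ belongs to the letter of $\pi_i$ there. We write $\oplus$ for exclusive or.

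The \emph{prefix} of the sentence is $Q=Q_1\cdots Q_m$, written over $\{\E,\A\}$. A \emph{block} is a maximal run of equal quantifiers, so $k$ alternations mean $k+1$ blocks. Since trace sets are nonempty, quantifiers can be pulled out of Boolean combinations as usual.

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The class $j$-\cc{EXPSPACE} consists of the problems decidable in space $\exp_j(\mathrm{poly}(n))$. Thus $0$-\cc{EXPSPACE} is \cc{PSPACE}. We use the following known results.

\begin{description}
\item[(F1)] For a fixed sentence $\varphi$ with $k$ alternations, deciding $\K\models\varphi$ is in \cc{L} on trees~\cite{bf18}. On arbitrary structures it is in \cc{NL} for $k=0$ and in $(k{-}1)$-\cc{EXPSPACE} for $k\ge1$. If $\varphi$ is part of the input, the last two bounds become \cc{PSPACE} and $k$-\cc{EXPSPACE}~\cite{cfkmrs14,frs15}.
\item[(F2)] Evaluating a body on a tuple of branches is in \cc{L} if the body is fixed and in \cc{NC} if it is part of the input~\cite{bf18,kf12}. Evaluating a given LTL formula on a given ultimately periodic word is in \cc{P}~\cite{ms03}.
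\item[(F3)] Every property of infinite words that is definable in first-order logic over the ordered positions is definable in LTL~\cite{kamp68,gpss80}.
\end{description}

\section{Motivating Example}
\label{sec:example}

Consider a service with five states $s_\init$, $\ap{login}$, $\ap{reply}$, $\ap{pub}$, and $\ap{sec}$, each labeled by its name. Guests go from $s_\init$ directly to $\ap{reply}$, and members go there through $\ap{login}$. From $\ap{reply}$ the service moves to one of the terminal states $\ap{pub}$ and $\ap{sec}$, which deliver public and secret data. We require that a guest can be served, that the secret can be delivered, and that it is never delivered without a login:
\[
\exists\pi_1.\exists\pi_2.\forall\pi_3.\ \G\neg\ap{login}_{\pi_1}\wedge\F\ap{pub}_{\pi_1}\wedge\F\ap{sec}_{\pi_2}\wedge(\F\ap{sec}_{\pi_3}\Rightarrow\F\ap{login}_{\pi_3}).
\]
The two paths $s_\init\,\ap{reply}\,\ap{pub}^\omega$ and $s_\init\,\ap{login}\,\ap{reply}\,\ap{sec}^\omega$ together satisfy the sentence, and on the tree unfolding of the service we could keep just these. The service itself has no correct repair. The first witness needs the transition from $s_\init$ to $\ap{reply}$, the second needs the one from $\ap{reply}$ to $\ap{sec}$, and together these form a forbidden path.

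Existential witnesses thus force transitions to stay, and the universal quantifier sees every way of recombining them. Both lower bounds for $\E^*\A^*$ exploit this effect.

\section{Problem Statement}
\label{sec:problem}

A \emph{repair} of $\K=\langle S,s_\init,\delta,L\rangle$ is a Kripke structure $\langle S,s_\init,\delta',L\rangle$ with $\delta'\subseteq\delta$. In particular, every state keeps a successor. The \emph{repair problem} for a sentence $\varphi$ asks whether a given $\K$ has a repair that satisfies $\varphi$.

For a prefix $Q$ and a frame type (\cc{tree}, \cc{acyclic}, or \cc{general}), $\PR{Q}{type}$ denotes the repair problems of the sentences with prefix $Q$, restricted to structures of that type. It is \emph{in} a class if all of these problems are, \emph{hard} for the class if one of them is, and \emph{complete} if both hold. The reductions in Sections~\ref{sec:tree}--\ref{sec:general} use logarithmic space.

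\begin{theorem}
\label{thm:main}
For every prefix $Q$ and each of the three frame types, $\PR{Q}{type}$ is complete for the class shown in Table~\ref{tab:main}.
\end{theorem}

Unused quantifiers do not affect a sentence. Hence \emph{a lower bound for $Q$ holds for every prefix that contains $Q$ as a subsequence}, and we use this without further mention.

For a nonempty set $P$ of paths, let $\K[P]$ be the repair that keeps, at each state visited by $P$, exactly the transitions used by $P$, and keeps all transitions at the other states.

\begin{lemma}
\label{lem:min}
Let $\varphi=\exists\pi_1\dots\exists\pi_e.\,\chi$, where $\chi$ has only universal quantifiers. If $e\geq1$, then some repair satisfies $\varphi$ iff there are paths $p_1,\dots,p_e$ such that $\K[\{p_1,\dots,p_e\}]$ satisfies $\chi$ with each $\pi_i$ bound to the trace of $p_i$. If $e=0$, then some repair satisfies $\varphi$ iff some repair with one transition per state does.
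\end{lemma}

\begin{proof}
A universal formula stays true when traces are removed. Given a repair that satisfies $\varphi$, keep only the witness paths if $e\geq1$, and any one transition per state if $e=0$. The converse directions are immediate.\qed
\end{proof}

\section{Complexity of Repair for Tree-shaped Graphs}
\label{sec:tree}

The branch sets of the repairs of a tree are exactly the nonempty sets of its branches. The prefixes in $\E^*\A^*$ are \cc{L}-complete, with hardness already for $\E$ and for $\A$~\cite[Theorem~1]{bf19}. We treat the other prefixes in three groups.

The three reductions share an encoding. For a nonempty finite set $R$ of $d$-tuples of positive integers, the tree $T(R)$ has one branch per tuple, and the branches share only the root. On the branch of $(u_1,\dots,u_d)$, the proposition $a^i$ holds at position $u_i+1$ and nowhere else. Each branch ends in an unlabeled leaf. The formula $\F(a^i_\pi\wedge a^j_{\pi'})$ says that entry $i$ of $\pi$ equals entry $j$ of $\pi'$. We abbreviate it by $\pi[i]=\pi'[j]$.

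\subsection{The $\E^*\A\E$ Fragment}

\begin{theorem}
\label{thm:tree-nl}
For every $Q\in\E^*\A\E$, $\PR{Q}{tree}$ is \cc{NL}-complete.
\end{theorem}

\begin{proof}
Let the sentence be $\exists\pi_1\dots\exists\pi_e.\forall\pi.\exists\pi'.\,\psi$. We try all $e$-tuples $\bar p$ of branches. For each, consider the directed graph on the branches with an edge from $u$ to $u'$ whenever $\psi$ holds of $(\bar p,u,u')$. Its edges are decidable in \cc{L} by (F2). We need a nonempty set of vertices that contains $\bar p$ and in which every vertex has a successor. Every vertex of such a set can reach a cycle. Conversely, among the vertices that can reach a cycle, each has a successor. So it suffices to test whether the set of these vertices is nonempty and contains $\bar p$, which is in \cc{NL}.

For hardness, let $R$ be the edge set of a directed graph. Then $T(R)$ can be repaired to satisfy $\forall\pi.\exists\pi'.\,\pi[2]=\pi'[1]$ iff the graph has a cycle. Cycle detection is \cc{NL}-complete.\qed
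\end{proof}

\subsection{The $\E^*\A\E\E^+$ Fragment}

The next algorithm adds leading existential quantifiers to the marking procedure of~\cite[Theorem~2]{bf19}.

\begin{theorem}
\label{thm:tree-p}
For every $Q\in\E^*\A\E\E^+$, $\PR{Q}{tree}$ is \cc{P}-complete.
\end{theorem}

\begin{proof}
Fix a tuple $\bar p$ of branches for the leading existential quantifiers. Call a set $B$ of branches \emph{closed} if, for every $u\in B$, the trailing existential quantifiers have witnesses in $B$ when the universal variable is bound to $u$. Start from all branches and repeatedly delete a branch that has no witnesses among the remaining ones. No member of a closed set is ever deleted, so this computes the largest closed set in polynomial time. Accept if, for some $\bar p$, this set is nonempty and contains $\bar p$.

For hardness, we reduce from the monotone circuit value problem~\cite{gol77}. Let $o$ be the output gate. The set $R$ contains $(g,l,r)$ for each AND gate $g$ with inputs $l,r$, the triples $(g,l,l)$ and $(g,r,r)$ for each OR gate $g$ with inputs $l,r$, and $(g,o,o)$ for each true input gate $g$. The sentence is
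\[
\forall\pi.\exists\pi'.\exists\pi''.\ \pi[2]=\pi'[1]\wedge\pi[3]=\pi''[1].
\]
If $o$ is true, keep the triples that consist of true gates. Every true gate is the first entry of one of them, so the sentence holds. Conversely, suppose a repair satisfies the sentence. By induction on the height of a gate above the inputs, the first entry of every kept triple is true. A kept triple whose first entry has least height must belong to an input gate and so has the form $(g,o,o)$. Therefore $o$ is the first entry of a kept triple, and is true.\qed
\end{proof}

\subsection{The Remaining Prefixes}

A prefix outside $\E^*\A^*\cup\E^*\A\E^+$ has an $\E$ after its first $\A$, and it has a second $\A$. It therefore contains $\A\A\E$ or $\A\E\A$. The case $\A\A\E$ is~\cite[Theorem~4]{bf19}. The same idea covers $\A\E\A$, because two quantifiers in the reduction commute, as in the first-order setting of~\cite{bg24}.

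\begin{theorem}
\label{thm:tree-np}
If $Q$ contains $\A\A\E$ or $\A\E\A$, then $\PR{Q}{tree}$ is \cc{NP}-complete.
\end{theorem}

\begin{proof}
For membership, guess the repair and apply (F1). For hardness, take a CNF formula with clauses $C_1,\dots,C_m$ and number its literals and their complements. For each literal $\ell\in C_j$, put the tuple $(j,(j\bmod m)+1,\ell,\bar\ell)$ into $R$. Use the body
\[
\pi[2]=\pi'[1]\ \wedge\ \neg(\pi[3]=\rho[4])
\]
under either $\forall\pi.\forall\rho.\exists\pi'$ or $\forall\pi.\exists\pi'.\forall\rho$. In both cases a nonempty set of tuples satisfies the sentence iff it selects a literal from every clause and selects no two complementary literals.\qed
\end{proof}

\section{Complexity of Repair for Acyclic Graphs}
\label{sec:acyclic}

The prefixes in $\E^+\cup\A^+\cup\E\A^+$ are \cc{NL}-complete, with hardness already for one quantifier~\cite[Theorems~5 and~6]{bf19}. We show that every other prefix is $\Sig{b}$-complete. The upper bound is the guess-and-check argument of~\cite{bf19}, which also applies to $b=1$ because the last block can be evaluated in polynomial time.

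\begin{theorem}
\label{thm:acyc-upper}
If $b\geq1$, then $\PR{Q}{acyclic}$ is in $\Sig{b}$.
\end{theorem}

\begin{proof}
In one existential round, guess the repair and paths for the leading existential quantifiers. In $b-1$ further alternating rounds, choose paths for all remaining blocks but the last. The chosen paths together form an ultimately periodic word with at most $|S|$ distinct suffixes. Take the product of this word, one copy of the repair for each variable of the last block, and a fixed B\"uchi automaton for the body (for its negation, if the block is universal). The product has polynomial size, and an emptiness test evaluates the last block.\qed
\end{proof}

For the lower bounds we use \emph{diamond chains}. A diamond chain for variables $x_1,\dots,x_n$ has \emph{join states} $z_0,\dots,z_n$ and \emph{value states} $(i,0)$ and $(i,1)$, with transitions $z_{i-1}\to(i,v)\to z_i$. The proposition $\ap{val}$ holds in the states $(i,1)$. A traversal takes $2n$ steps and spells an assignment.

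\subsection{The $\E^*\A^*$ Fragment}

The idea is to make one witness a delayed copy of the other. A fixed formula can then compare positions of a single path that lie far apart.

\begin{theorem}
\label{thm:acyc-np}
For every $Q\in\E\E^+\A^+$, $\PR{Q}{acyclic}$ is \cc{NP}-complete.
\end{theorem}

\begin{proof}
Membership is Theorem~\ref{thm:acyc-upper}. We reduce satisfiability to the prefix $\E\E\A$. Let $C_1,\dots,C_m$ be clauses over $x_1,\dots,x_n$. Concatenate $m$ diamond chains $D_1,\dots,D_m$, identifying the last state of each with the first state of the next, and make the last state of $D_m$ terminal. Label all value states with $\ap{var}$ and the first state of each $D_j$ with $\ap{first}$. Label $(i,v)$ in $D_j$ with $\ap{sat}$ if setting $x_i=v$ satisfies $C_j$.

A new initial state has two routes to the first state $z$ of $D_1$: a direct transition, and a detour through $2n$ states labeled $\ap{wait}$. The sentence is $\exists\pi_1.\exists\pi_2.\forall\pi_3$ followed by the conjunction of
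\begin{align}
&\X\neg\ap{wait}_{\pi_1}\wedge\X\ap{wait}_{\pi_2},\label{eq:route}\\
&(\X\neg\ap{wait}_{\pi_3})\Rightarrow\G(\ap{val}_{\pi_1}\Leftrightarrow\ap{val}_{\pi_3}),\label{eq:unique}\\
&\G\big((\ap{var}_{\pi_1}\wedge\ap{var}_{\pi_2})\Rightarrow(\ap{val}_{\pi_1}\Leftrightarrow\ap{val}_{\pi_2})\big),\label{eq:equal}\\
&\G\big(\ap{first}_{\pi_1}\Rightarrow\X(\neg\ap{first}_{\pi_1}\U\ap{sat}_{\pi_1})\big).\label{eq:sat}
\end{align}

Suppose $\alpha$ satisfies all clauses. Delete the transitions into value states that disagree with $\alpha$. Two paths remain, a direct one and a delayed one, and both spell $\alpha$ in every chain. With these as $\pi_1$ and $\pi_2$, all four conjuncts hold.

Conversely, suppose a repair satisfies the sentence. Let the witnesses $\pi_1$ and $\pi_2$ spell $\alpha_j$ and $\beta_j$ in $D_j$, respectively. By~\eqref{eq:route}, the repair contains the direct transition to $z$, and $\pi_2$ takes the detour. The direct transition followed by the part of $\pi_2$ from $z$ on is then a path of the repair. Applying~\eqref{eq:unique} to it gives $\beta_j=\alpha_j$ for all $j$. Since $\pi_2$ is $2n$ steps behind, it traverses $D_j$ exactly while $\pi_1$ traverses $D_{j+1}$, so~\eqref{eq:equal} gives $\alpha_{j+1}=\beta_j$ for $j<m$. Hence all $\alpha_j$ coincide. By~\eqref{eq:sat}, $\alpha_j$ satisfies $C_j$.\qed
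\end{proof}

Routes of different lengths are essential for this lower bound, unless $\cc{NL}=\cc{NP}$.

\begin{proposition}
On layered structures, the repair problem of every fixed $\E^*\A^*$ sentence is in \cc{NL}.
\end{proposition}

\begin{proof}
The universal case is known, so let there be $e\geq1$ existential quantifiers. Let $P=\{p_1,\dots,p_e\}$ be a set of paths. We claim that the paths of $\K[P]$ are exactly the sequences $p_{h(0)}(0)\,p_{h(1)}(1)\cdots$ with $h\colon\mathbb N\to\{1,\dots,e\}$ and $p_{h(i)}(i+1)=p_{h(i+1)}(i+1)$ for all $i$.

Such a sequence is clearly a path of $\K[P]$. Conversely, the transition that a path of $\K[P]$ takes at time $i$ is used by some $p_h$. A nonterminal state can only be visited at the time equal to its level. A terminal state is entered at that time and never left. In both cases $p_h$ takes the transition at time $i$ as well, and we set $h(i)=h$.

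Consider the infinite word whose $i$-th letter records the labels of the states $p_1(i),\dots,p_e(i)$ and which of these states are equal. By the claim, the criterion of Lemma~\ref{lem:min} is a fixed monadic second-order property of this word: each universal trace quantifier becomes a quantifier over $h$. The property is therefore recognized by a fixed B\"uchi automaton~\cite{buchi62}. Nonemptiness of its product with $e$ copies of $\K$ is in \cc{NL}.\qed
\end{proof}

\subsection{Prefixes with $b\geq2$}

We take two ideas from~\cite[Theorem~7]{bf19}: the repair chooses the outermost variables of a quantified Boolean formula, and a counter prevents it from deleting the opponent's moves. To manage with one quantifier per block, we let every trace carry a counter value, an assignment, and a clause at once.

\begin{theorem}
\label{thm:acyc-ph}
If $b\geq2$, then $\PR{Q}{acyclic}$ is $\Sig{b}$-complete. Hardness holds on layered structures.
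\end{theorem}

\begin{proof}
It remains to prove hardness for the alternating prefix $\A\E\A\cdots$ of length $b$. We reduce from the truth of $\exists X_1\forall X_2\exists X_3\cdots X_b.\,\Phi$, where $\Phi$ is in DNF for even $b$ and in CNF for odd $b$. This problem is $\Sig{b}$-complete~\cite{sto76,wra76}. We view it as a game between an existential and a universal player. Let the variables be $x_1,\dots,x_n$. By repetition, we may assume that the terms or clauses of $\Phi$ are $C_0,\dots,C_{2^r-1}$ with $r\geq1$.

\emph{The structure.} For each index $c<2^r$, the initial state leads to a separate path of $r$ \emph{index states} that spell $c$ in binary on $\ap{val}$. This path continues into its own diamond chain for $x_1,\dots,x_n$, whose last state is terminal. Both value states of $x_i$ in this chain carry
\begin{itemize}
\item $\ap{grp}^h$ if $x_i\in X_h$, and in addition $\ap{cnt}$ if $h$ is even;
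\item $\ap{pos}$ if $x_i$ is a literal of $C_c$, and $\ap{neg}$ if $\neg x_i$ is.
\end{itemize}
If $b$ is odd, the index states also carry $\ap{cnt}$. The structure is layered, and its traces correspond to the pairs of an index and an assignment. The propositions $\ap{grp}^h$ and $\ap{cnt}$ occur at the same positions in all traces. The \emph{counter} of a trace is the binary number spelled by $\ap{val}$ at the $\ap{cnt}$ positions, most significant bit first.

\emph{The sentence} is $\forall\pi_1.\exists\pi_2.\forall\pi_3\cdots\pi_b.\ \fm{Succ}\wedge\fm{Eval}$. The formula
\begin{align*}
\fm{Succ}={}&\G\big(\ap{grp}^1_{\pi_1}\Rightarrow(\ap{val}_{\pi_1}\Leftrightarrow\ap{val}_{\pi_2})\big)\\
{}\wedge{}&\G\Big(\ap{cnt}_{\pi_1}\Rightarrow\big((\ap{val}_{\pi_1}\oplus\ap{val}_{\pi_2})\Leftrightarrow\X\G(\ap{cnt}_{\pi_1}\Rightarrow\ap{val}_{\pi_1})\big)\Big)
\end{align*}
says that $\pi_2$ agrees with $\pi_1$ on $X_1$ and that its counter is the cyclic successor of the counter of $\pi_1$. The formula
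\[
\nu=(\ap{grp}^1_{\pi_1}\wedge\ap{val}_{\pi_1})\vee\bigvee_{h=2}^{b}(\ap{grp}^h_{\pi_1}\wedge\ap{val}_{\pi_{h-1}})
\]
reads an assignment, taking $X_1$ from $\pi_1$ and $X_h$ from $\pi_{h-1}$ for $h\geq2$. Finally,
\[
\fm{Eval}=\begin{cases}
\G\big((\ap{pos}_{\pi_b}\Rightarrow\nu)\wedge(\ap{neg}_{\pi_b}\Rightarrow\neg\nu)\big)&\text{if $b$ is even,}\\
\F\big((\ap{pos}_{\pi_b}\wedge\nu)\vee(\ap{neg}_{\pi_b}\wedge\neg\nu)\big)&\text{if $b$ is odd}
\end{cases}
\]
says that this assignment satisfies the term or clause of $\pi_b$.

\emph{From a strategy to a repair.} Suppose the existential player wins with first move $\alpha$. Delete the transitions into the value states of $X_1$ that disagree with $\alpha$. For even $h<b$, choose $\pi_h$ so that it gives $X_{h+1}$ the winning reply to the moves read from $\pi_1,\pi_3,\dots,\pi_{h-1}$. If $b$ is even, choose $\pi_b$ with the index of a true term. If $b$ is odd, every clause is true. So $\fm{Eval}$ holds. None of these choices constrains a $\ap{cnt}$ position, so $\pi_2$ can also be given the counter that $\fm{Succ}$ requires.

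\emph{From a repair to a strategy.} Suppose a repair satisfies the sentence. Let $\alpha$ be the values that one of its traces gives to $X_1$, and let $T$ be the set of its traces that agree with $\alpha$. The repair satisfies $\forall\pi_1.\exists\pi_2.\,\fm{Succ}$, so every counter value occurs in $T$.

The existential player opens with $\alpha$. When the opponent assigns $X_h$ for an even $h$, bind $\pi_{h-1}$ to a trace in $T$ with these values, and bind $\pi_h$ to the witness that the sentence provides. If $h<b$, reply with the values that $\pi_h$ gives to $X_{h+1}$. The play produces the assignment read by $\nu$. If $b$ is even, $\fm{Eval}$ shows that the term of $\pi_b$ is true. If $b$ is odd, then $\pi_b$ is universal and every index occurs in $T$, so $\fm{Eval}$ shows that all clauses are true.\qed
\end{proof}

\section{Complexity of Repair for General Graphs}
\label{sec:general}

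The prefixes in $\E^+$ are \cc{NL}-complete and those in $\A^+$ are \cc{NP}-complete, with hardness already for one quantifier~\cite[Theorems~8 and~9]{bf19}; the \cc{NP} lower bound comes from LTL repair~\cite{bek09}. This section handles all other prefixes.

\begin{theorem}
\label{thm:general}
If $Q$ has $k\geq1$ alternations, then $\PR{Q}{general}$ is complete for $(k{-}1)$-\cc{EXPSPACE}. In particular, $\PR{\E\A}{general}$ is \cc{PSPACE}-complete.
\end{theorem}

For the upper bound, enumerate the repairs and apply (F1), as in~\cite{bf19}. For the lower bound, it suffices to treat the two alternating prefixes of length $k+1$. We first construct a hard model checking instance with a bounded number of branching states. For this we use Stockmeyer's yardstick technique~\cite{sto74}, which was applied to quantified temporal logic in~\cite{svw87} and to HyperLTL in~\cite{rabe16}. We then make one existential witness traverse every transition, so that nothing can be deleted.

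\subsection{A Hard Instance with Bounded Branching}

Let $j=k-1$. Fix a deterministic one-tape Turing machine $M$ that decides a $j$-\cc{EXPSPACE}-complete language. Configurations are words over an alphabet $\Delta$, disjoint from $\{0,1\}$, of tape symbols and pairs of a state and a tape symbol. Halting configurations repeat. A fixed function $f$ computes each cell of the next configuration from that cell and its two neighbors, with a boundary symbol in place of a missing neighbor.

Given an input $x$, let $w\in\Delta^n$ be the initial configuration, padded with blanks to a polynomial length $n\geq2$ such that $M$ stays within $\exp_j(n)$ cells. Put $N_0=n$ and $N_{i+1}=N_i\cdot2^{N_i}$, so that $N_i\geq\exp_i(n)$.

\paragraph{The structure $\K_w$.} There are two kinds of states.
\begin{itemize}
\item The \emph{free} states are the initial state $\bot$, labeled $\ap{idle}$, and two states for each symbol in $\{0,1\}\cup\Delta$. Both are labeled with the symbol, and one of them is also labeled $\ap{mark}$.
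\item The \emph{chain} states are $c_1,\dots,c_n$. The state $c_i$ is labeled with $\ap{chain}$ and the $i$-th symbol of $w$. Among them, only $c_1$ is labeled $\ap{mark}$.
\end{itemize}
There is a transition from every free state to every free state, including itself. The other transitions are $\bot\to c_1\to\dots\to c_n$ and one from $c_n$ to every free state. The structure is strongly connected, and only the free states and $c_n$ branch.

\paragraph{Payloads.} Suppose a trace begins with $\ell$ idle letters, then a nonempty finite word $u$ without idle letters whose first letter is marked, and then an idle letter. We call $u$ the \emph{payload} of the trace and $[\ell,\ell+|u|)$ its \emph{interval}. Note that $\ell\geq1$. Other traces have no payload. Cutting the interval before each marked position divides it into \emph{segments}.

We define six conditions. Each is false if one of its arguments has no payload. In the last three, $[p,q)$ is the interval of $\rho$.
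\begin{itemize}
\item $\fm{Chain}(\pi)$: every letter of the payload is labeled $\ap{chain}$.
\item $\fm{Bits}(\pi)$: all symbols of the payload are bits, the first segment consists of zeros, and the last segment, but no other, consists of ones.
\item $\fm{Run}(\pi)$: all symbols of the payload are in $\Delta$, and one of them contains the accepting state. The first letter is labeled $\ap{chain}$, and every letter of the first segment that is not labeled $\ap{chain}$ holds a blank.
\item $\fm{Grid}(\pi,\rho)$: if a segment of $\pi$ starts at $p$, then it is $[p,q)$.
\item $\fm{Inc}(\pi,\rho)$: if $p$ and $q$ lie in the interval of $\pi$, then the bits of $\pi$ at $p$ and $q$ differ iff all bits after $p$ in the segment of $p$ are ones.
\item $\fm{Step}(\pi,\rho)$: if $p$ and $q$ lie in the interval of $\pi$, then the symbol of $\pi$ at $q$ is $f$ applied to its symbols at $p-1,p,p+1$. Positions outside the segment of $p$ are read as the boundary symbol.
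\end{itemize}
These conditions are first-order definable over positions and do not depend on $x$. By (F3), they are expressed by fixed quantifier-free formulas. They depend on a trace only through its payload and interval. Define
\begin{align*}
\fm{Ruler}_0(\pi)&=\fm{Chain}(\pi),\\
\fm{Ruler}_{i+1}(\pi)&=\fm{Bits}(\pi)\wedge\forall\rho.\big(\fm{Ruler}_i(\rho)\Rightarrow\fm{Grid}(\pi,\rho)\wedge\fm{Inc}(\pi,\rho)\big),\\
\fm{Acc}_i&=\exists\pi.\ \fm{Run}(\pi)\wedge\forall\rho.\big(\fm{Ruler}_i(\rho)\Rightarrow\fm{Grid}(\pi,\rho)\wedge\fm{Step}(\pi,\rho)\big).
\end{align*}
Each recursive occurrence is negative. Hence $\fm{Ruler}_i$ has a prenex form with the alternating prefix $\A\E\cdots$ of length $i$, and $\fm{Acc}_i$ has one with the alternating prefix $\E\A\cdots$ of length $i+2$.

\begin{lemma}
\label{lem:ruler}
In $\K_w$, the intervals of the traces that satisfy $\fm{Ruler}_i$ are exactly the intervals $[p,p+N_i)$ with $p\geq1$. If $M$ stays within $N_i$ cells, then $\K_w\models\fm{Acc}_i$ iff $M$ accepts $x$.
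\end{lemma}

\begin{proof}
The chain is entered only from $\bot$, which is possible at any time, and it must be traversed to its end. This proves the first statement for $i=0$.

Assume the statement for $i$. Then $\fm{Grid}$, required for all $\rho$ satisfying $\fm{Ruler}_i$, says that every segment of $\pi$ has length $N_i$. Given this, $\fm{Inc}$ says that each segment after the first is its predecessor plus one modulo $2^{N_i}$. Together with $\fm{Bits}$, this means that the segments are $0,1,\dots,2^{N_i}-1$ in binary. This payload has length $N_{i+1}$, and the free states can produce it from any position $p\geq1$.

In $\fm{Acc}_i$, the segments again have length $N_i$. By $\fm{Run}$, the payload begins with $c_1,\dots,c_n$, so its first segment is $w$ padded with blanks. By $\fm{Step}$, each later segment is the successor configuration of the previous one. So the payload of a witness is an initial part of the computation on $x$ that reaches the accepting state. Conversely, the chain followed by free states can spell such a computation whenever $M$ accepts.\qed
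\end{proof}

\subsection{Forcing the Repair to Keep Every Transition}

For a free state $\gamma$, let $\gamma_\pi$ say that the current letter of $\pi$ is exactly the label of $\gamma$. With $\gamma,\gamma'$ ranging over the free states, define the fixed formula
\[
\fm{Tour}(\pi)=\bigwedge_{\gamma,\gamma'}\F(\gamma_\pi\wedge\X\gamma'_\pi)\ \wedge\ \bigwedge_\gamma\F(\ap{chain}_\pi\wedge\X\gamma_\pi).
\]
A path of $\K_w$ satisfies $\fm{Tour}$ iff it uses every transition.

\begin{lemma}
\label{lem:tour}
Let $\varphi$ be a prenex sentence whose body depends only on the payloads and intervals of its traces, and let $\pi$ be an existential variable of $\varphi$. Let $\varphi'$ arise by adding the conjunct $\fm{Tour}(\pi)$ to the body. Then some repair of $\K_w$ satisfies $\varphi'$ iff $\K_w\models\varphi$.
\end{lemma}

\begin{proof}
A repair that satisfies $\varphi'$ has a trace that satisfies $\fm{Tour}$. It is therefore $\K_w$ itself, and $\K_w\models\varphi$.

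For the converse, we replace each witness $t$ for $\pi$ by an equivalent one that satisfies $\fm{Tour}$. If $t$ has a payload, follow $t$ up to the idle letter that closes it. Otherwise, move from $\bot$ to an unmarked free state other than $\bot$, which ensures that the new trace has no payload either. In both cases, continue with a walk through all transitions. The body of $\varphi$ cannot distinguish the new trace from $t$, whatever the other variables are bound to. Hence $\K_w\models\varphi'$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:general}]
The prenex forms of $\fm{Acc}_j$ and $\neg\fm{Acc}_j$ have the two alternating prefixes of length $j+2=k+1$, and each has an existential variable. Lemma~\ref{lem:tour} turns them into fixed sentences with the same prefixes. By Lemma~\ref{lem:ruler}, $\K_w$ can be repaired for the first iff $M$ accepts $x$, and for the second iff $M$ rejects $x$. Since $j$-\cc{EXPSPACE} is closed under complement, both problems are hard.\qed
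\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extensions}
\label{sec:ext}

\subsection{Formulas as Part of the Input}

\begin{theorem}
\label{thm:combined}
Fix a prefix $Q$, and let the body be part of the input. The complexity of repair is as follows.
\begin{enumerate}
\item On trees, it is in \cc{NC} for $Q\in\E^*\A^*\cup\E^*\A\E$, \cc{P}-complete for $Q\in\E^*\A\E\E^+$, and \cc{NP}-complete otherwise.
\item On acyclic structures, it is \cc{NP}-complete for $Q\in\E^+\cup\A^+\cup\E\A^+$, and $\Sig{b+1}$-complete otherwise.
\item On general structures, it is \cc{PSPACE}-complete for $Q\in\E^+$, \cc{NP}-complete for $Q\in\A^+$, and $k$-\cc{EXPSPACE}-complete for $k\geq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By (F2), the truth values of the body on all of the polynomially many tuples of branches can be computed in \cc{NC}. Given these, Lemma~\ref{lem:min} and the algorithms of Section~\ref{sec:tree} apply. The lower bounds are inherited.

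(2) For $\E^+$, guess the witnesses and apply (F2). For $\A^+$ and $\E\A^+$, one path suffices by Lemma~\ref{lem:min}, since in an acyclic structure $\K[\{p\}]$ has no path other than $p$. In the other cases, guess the repair and the leading witnesses, choose paths for the $b$ remaining blocks in $b$ alternating rounds, and apply (F2).

All lower bounds use an initial state followed by one diamond chain that ends in a terminal state, so that $x_i$ is read at position $2i$. For a propositional formula $\Phi$, let $\Phi[\chi]$ be the result of replacing each $x_i$ by $\X^{2i}\chi$. The body $\Phi[\ap{val}_\pi]$ gives \cc{NP}-hardness under either quantifier.

For $\E\E\A$, take $\exists X_1\forall X_2.\,\Phi$, label the value states of $X_2$ with $\ap{grp}^2$, and use
\[
\exists\pi_1.\exists\pi_2.\forall\pi_3.\ \G\big(\ap{grp}^2_{\pi_1}\Rightarrow(\ap{val}_{\pi_1}\oplus\ap{val}_{\pi_2})\big)\wedge\Phi[\ap{val}_{\pi_3}].
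\]
The witnesses preserve both sides of every diamond of $X_2$. So $\Phi$ holds for every extension of the values that $\pi_1$ gives to $X_1$. Conversely, a winning choice for $X_1$ gives a repair by deleting the other values of $X_1$.

For $b\geq2$, use the construction of Theorem~\ref{thm:acyc-ph} for $\exists X_1\forall X_2\cdots X_{b+1}.\,\Phi$, with a single chain and no index states. Let the disjunction in $\nu$ run up to $h=b+1$, and put $\fm{Eval}=\Phi[\nu]$. The proof is the same, except that $\pi_b$ now supplies the move $X_{b+1}$ in place of a term or clause.

(3) For $\E^+$, repair is model checking, which is \cc{PSPACE}-complete by (F1) and~\cite{sc85}. For $\A^+$, guess a repair with one transition per state and apply (F2) to its only trace. Hardness is inherited.

For $k\geq1$, the upper bound follows from (F1) by enumerating repairs. For the lower bound, let $M$ decide a $k$-\cc{EXPSPACE}-complete language and use $\fm{Acc}_k$. We save one quantifier by making $\fm{Ruler}_1$ quantifier-free. Omit the subscript $\pi$, write $\ap{one}$ for the proposition of the symbol $1$, and put $\ap{cut}=\ap{mark}\vee\ap{idle}$. At a position $p$ of the payload, the conditions $\fm{Grid}$ and $\fm{Inc}$ for $q=p+n$ are expressed by
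\begin{align*}
\theta={}&\Big(\ap{mark}\Rightarrow\X^n\ap{cut}\wedge\bigwedge_{0<i<n}\X^i\neg\ap{cut}\Big)\\
{}\wedge{}&\Big(\big(\bigwedge_{0<i\leq n}\X^i\neg\ap{idle}\big)\Rightarrow\big((\ap{one}\oplus\X^n\ap{one})\Leftrightarrow\X(\ap{one}\U\ap{cut})\big)\Big).
\end{align*}
In $\K_w$, the formula $\fm{Ruler}_1$ is thus equivalent to $\fm{Bits}\wedge\big(\ap{idle}\U(\neg\ap{idle}\wedge(\theta\U\ap{idle}))\big)$, which has size $O(n^2)$. After this replacement, $\fm{Acc}_k$ has $k+1$ alternating quantifiers, and we conclude as in Theorem~\ref{thm:general}.\qed
\end{proof}

For an unbounded number of alternations,~\cite{bf19} states membership in \cc{PSPACE} for acyclic structures and nonelementary complexity for general ones. With the sentence as input, both can be made exact.

\begin{corollary}
If the whole sentence is part of the input, repair is \cc{PSPACE}-complete on trees and on acyclic structures. On general structures it is \cc{TOWER}-complete under elementary reductions.
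\end{corollary}

\begin{proof}
On acyclic structures, repairs and paths can be enumerated recursively in polynomial space. For hardness, take a root with two leaves, exactly one of them labeled $\ap{val}$. Two leading existential quantifiers force both leaves to stay. A quantified Boolean formula is then translated by replacing each $x_i$ with $\X\ap{val}_{\pi_i}$.

On general structures, the algorithm behind (F1) needs one exponential per alternation, which gives membership. There is a \cc{TOWER}-complete language that a fixed machine $M$ decides in space $\exp_n(n)$, with $n$ polynomial in the input length~\cite{sch16}. The sentence $\fm{Acc}_n$ consists of $O(n)$ copies of fixed formulas, and Lemmas~\ref{lem:ruler} and~\ref{lem:tour} give the reduction.\qed
\end{proof}

\subsection{Controller Synthesis}

In \emph{controller synthesis}~\cite{bf20}, some transitions are declared \emph{uncontrollable} and may not be deleted. Repair is the special case in which there are none. The sentence is again fixed.

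\begin{theorem}
For every prefix $Q$, the complexity of controller synthesis is as follows.
\begin{enumerate}
\item On trees, it is \cc{L}-complete for $Q\in\E^+\cup\E^*\A$, \cc{P}-complete for $Q\in\E^*\A\E^+$, and \cc{NP}-complete otherwise.
\item On acyclic structures, it is \cc{NL}-complete for $Q\in\E^+$, and $\Sig{b}$-complete otherwise.
\item On general structures, it is as in Table~\ref{tab:main}.
\end{enumerate}
\end{theorem}

\begin{proof}
All lower bounds for repair carry over. For $\E^+$ the problem is model checking, and membership in \cc{L} for $\E^*\A$ on trees is shown in~\cite{bf20}. The upper bounds obtained by guessing or enumerating substructures, namely \cc{NP}, $\Sig{b}$, and $(k{-}1)$-\cc{EXPSPACE}, are unaffected by uncontrollable transitions. Four claims remain.

\emph{$\E^*\A\E^+$ is in \cc{P} on trees.} Given a set $B$ of branches, call a leaf \emph{viable} if its branch is in $B$. Call an inner state viable if it has a viable child and all its uncontrollable transitions lead to viable children. The branches that consist of viable states form the largest subset of $B$ that a controller can realize, or the empty set if there is none. Alternate this pruning with the deletion step of Theorem~\ref{thm:tree-p}. Neither step removes a member of a closed realizable set, so the fixed point is the largest such set, or empty. Accept as before.

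\emph{$\A\E$ is \cc{P}-hard on trees.} In Theorem~\ref{thm:tree-p}, replace the branch of each triple $(g,l,r)$ by branches for the pairs $(g,l)$ and $(g,r)$. These share their state at position $1$ and leave it by uncontrollable transitions, so they are kept or deleted together. The sentence $\forall\pi.\exists\pi'.\,\pi[2]=\pi'[1]$ now imposes the same constraint as before.

\emph{$\A\A$ is \cc{NP}-hard on trees} (as in~\cite{bf20}). In Theorem~\ref{thm:tree-np}, let the branches of each clause share their state at position $1$, and make the transitions from the root uncontrollable. Every clause then keeps a literal, so $\forall\pi.\forall\rho.\,\neg(\pi[3]=\rho[4])$ suffices.

\emph{$\A$ is \cc{NP}-hard on acyclic structures.} Given a CNF formula, let the initial state lead uncontrollably to one state per clause. All other transitions are controllable. A clause leads to its literals, labeled $\ap{pos}$ or $\ap{neg}$. A literal leads to the state of its variable. A variable leads to two terminal states, exactly one of them labeled $\ap{val}$. A controller achieves
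\[
\forall\pi.\ (\F\ap{pos}_\pi\Rightarrow\F\ap{val}_\pi)\wedge(\F\ap{neg}_\pi\Rightarrow\neg\F\ap{val}_\pi)
\]
iff every variable that stays reachable keeps one value, and this value satisfies all reachable literals of the variable. Since every clause keeps a literal, this is possible iff the formula is satisfiable.\qed
\end{proof}

\section{Related Work}
\label{sec:related}

The closest work is that of Bonakdarpour and Finkbeiner on \emph{repair}~\cite{bf19}, whose results and techniques we have indicated where we use them. Their later study of \emph{controller synthesis}~\cite{bf20} lists $\E^*\A$ as \cc{PSPACE}-complete on general plants. That does not settle repair, since a plant can protect its transitions by declaring them uncontrollable. For $\E^*\A$ on acyclic plants it gives the upper bound $\Sig2$, which we replace by \cc{NP}-completeness. Repair for LTL was studied in~\cite{jgb05,bek09}. Beutner et al.~\cite{bhbf24} repair programs against hyperproperties by syntax-guided changes to the code, which is a different notion of repair.

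The complexity of HyperLTL \emph{model checking} is analyzed in~\cite{cfkmrs14,frs15,rabe16}, and for trees and acyclic structures in~\cite{bf18}. Mascle and Zimmermann~\cite{mz20} show \cc{TOWER}-completeness even for a fixed Kripke structure. Lemma~\ref{lem:ruler} is a variant of these known lower bounds, arranged so that a single trace can force all transitions to stay.

\emph{Prefix classifications} are a classical theme in logic; see~\cite{gks04} for existential second-order logic. Bodirsky and Guzm\'an-Pro~\cite{bg24} ask whether all induced substructures of a finite structure satisfy a fixed first-order sentence. They show that the problem is tractable for the prefixes $\forall^*\exists^*$ and $\forall^*\exists\forall^*$, and can be \cc{coNP}-complete for all others. After negation, this is the boundary between \cc{P} and \cc{NP} in our column for trees. On acyclic and general structures the situation is different, because there can be exponentially or infinitely many paths and they cannot be deleted independently.

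\section{Conclusion and Future Work}
\label{sec:conclusion}

We have determined the complexity of HyperLTL repair and controller synthesis, in the size of the system, for every quantifier prefix on trees, acyclic structures, and general structures. In particular, repair for $\exists^*\forall^*$ is \cc{NP}-complete on acyclic structures and \cc{PSPACE}-complete on general ones. The minimal prefixes of this fragment with these complexities are $\exists\exists\forall$ and $\exists\forall$, respectively.

One gap remains when the body is part of the input. For $\E^*\A^*$ and $\E^*\A\E$ on trees, Theorem~\ref{thm:combined} gives only membership in \cc{NC}. These cases contain LTL path checking, for which we know of no completeness result (see~\cite{bo14}). It would also be useful to find restrictions on the body, covering common security policies, under which the hard prefixes become tractable.

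\end{document}
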